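\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{deftn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}^{\perp}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{Z}_{\geq 0}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Kre}{K^{\mathrm{re}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\title{\bf FINITE TYPE MODULES OVER QUANTUM TOROIDAL $\gl_1$\\ AND UPPER CLUSTER ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}

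\begin{document}
\maketitle

\begin{abstract}
Feigin, Jimbo, Miwa and Mukhin conjectured that finite type modules over the Borel subalgebra of quantum toroidal $\gl_1$ categorify a cluster algebra. We show that the conjecture is false. The Grothendieck ring of these modules is not generated by classes of real simple modules, so they do not form a monoidal categorification of any cluster algebra. We also determine this ring: it is the upper cluster algebra of the triangular lattice quiver, and it strictly contains the cluster algebra of that quiver.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two rings are attached to a quiver in the theory of Fomin and Zelevinsky. The \emph{cluster algebra} \cite{FZ1} is generated by the cluster variables, which are produced from an initial cluster by iterated mutations. The \emph{upper cluster algebra} \cite{BFZ} consists of the rational functions that are Laurent polynomials in every cluster. By the Laurent phenomenon, the second ring contains the first.

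Hernandez and Leclerc \cite{HL} proposed to realize cluster algebras as Grothendieck rings of monoidal categories, in such a way that cluster monomials are classes of simple objects. Such \emph{monoidal categorifications} are known for large families of categories of modules over quantum affine algebras \cite{Qin,KKOP} and quiver Hecke algebras \cite{KKKO}. Cluster structures also occur for Borel subalgebras of quantum affine algebras \cite{HL2}, where Baxter's relations become exchange relations.

Feigin, Jimbo, Miwa and Mukhin \cite{FJMM} developed the corresponding theory for the quantum toroidal algebra of $\gl_1$. Its Borel subalgebra $\B$ has no finite-dimensional simple module of dimension greater than one. The role of finite-dimensional modules is played by the modules of \emph{finite type}, on which the Cartan current has finitely many eigenvalues. Let $\C$ be the category of finite length modules of finite type whose spectral parameters lie in one lattice, and let $K$ be its Grothendieck ring. It contains the classes $X_p$ of the positive fundamental modules, indexed by the points of a triangular lattice. By \cite{FJMM}, there are simple modules whose classes $X'_p$ satisfy
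\begin{equation}\label{exchange}
X_pX'_p=X_{p+v_1}X_{p+v_2}X_{p+v_3}+X_{p-v_1}X_{p-v_2}X_{p-v_3},
\end{equation}
where $\pm v_1,\pm v_2,\pm v_3$ are the six shortest vectors of the lattice. These are the first exchange relations of the cluster algebra $\A$ of the triangular lattice quiver. They led to the following conjecture, which we quote in Silberberg's formulation.

\begin{conj}[{\cite[Conjecture 4.22]{FJMM}, \cite[Conjecture 1.2]{Sil}}]\label{conj}
The category $\C$ is a monoidal categorification of a cluster algebra.
\end{conj}

The cluster algebra expected in \cite{FJMM} is $\A$. The closest result to date is due to Silberberg \cite{Sil}, who proved that a subcategory $\C_1$ of $\C$ is a monoidal categorification of a cluster algebra of type $A_\infty$. Every simple object $L$ of $\C_1$ is \emph{real}, meaning that $L\otimes L$ is simple.

Our first main result identifies the whole Grothendieck ring.

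\begin{thm}[cf. Theorem~\ref{upperthm}]
The ring $K$ is the upper cluster algebra $\U$ of the triangular lattice quiver, with initial cluster $(X_p)$.
\end{thm}

Our second main result shows that the word ``upper'' cannot be removed, and that no other choice of seed can repair Conjecture~\ref{conj}.

\begin{thm}[cf. Theorems~\ref{hexthm} and \ref{mainthm}]
The ring $K$ is generated neither by the cluster variables of $\A$ nor by the classes of real simple modules. In particular $K\neq\A$, and $\C$ is not a monoidal categorification of any cluster algebra.
\end{thm}

The counterexamples are explicit. Let $q_1,q_2$ be the parameters of the algebra and write $[a,b]=1-q_1^aq_2^b/z$. The simple module of highest $\ell$-weight
$$\frac{[4,2]\,[0,3]\,[-3,-3]\,[-6,0]\,[-1,-7]\,[6,5]}{[-3,0]\,[-1,-3]\,[4,3]}$$
is of finite type. Its class lies neither in $\A$ nor in the subring generated by the real simple modules. We construct arbitrarily many independent classes of this kind in a single homogeneous component of $K$.

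The proofs start from the fact that the partial order on $\ell$-weights is Qin's dominance order \cite{Qin} for the initial seed. The $q$-characters of simple modules are therefore pointed series with nonnegative coefficients and nonnegative structure constants. Together with a few known characters and one rank computation, this forces a divisibility property at every vertex. That property is the analogue of the description of $q$-characters by screening operators \cite{FR,FM}, and it cuts out the upper cluster algebra.

The counterexamples come from hexagons in the lattice. A congruence modulo $3$ prevents their classes from occurring in any nontrivial product, and a residue computation shows that they are not real. Non-real simple modules go back to Leclerc \cite{Lec}, and the residue formula we use is of a kind familiar from shuffle algebras \cite{Neg}. The highest weights that occur can be drawn as the honeycombs of Knutson and Tao \cite{KT}. This agrees with Fei's description \cite{Fei} of the upper cluster algebras of hive quivers, which are finite pieces of our quiver. We do not use the results of \cite{KT,Fei}.

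The paper is arranged in the following way. Sections~\ref{seccluster} and \ref{sector} collect what we need on cluster algebras and on quantum toroidal $\gl_1$. Section~\ref{secreg} establishes the divisibility property, and Section~\ref{secupper} deduces that $K=\U$. In Section~\ref{sechex} we construct the counterexamples and disprove Conjecture~\ref{conj}. The last section lists some questions.

\section{Cluster algebras and their monoidal categorifications}\label{seccluster}

In this section we fix notation for the triangular lattice quiver and recall the results on cluster algebras that will be used.

\subsection{The triangular lattice quiver}

Let $\Lambda=\{p=(p_1,p_2,p_3)\in\Z^3\mid p_1+p_2+p_3=0\}$ and
$$v_1=(0,-1,1),\qquad v_2=(1,0,-1),\qquad v_3=(-1,1,0).$$
Adding $v_i$ does not change the $i$th coordinate, and adding $v_{i+1}$ increases it by one (indices are taken modulo $3$). The quiver $\Gamma$ has vertex set $\Lambda$ and arrows $p\to p+v_i$.

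Let $\M$ be the group of Laurent monomials in the variables $X_p$, $p\in\Lambda$. For $m\in\M$, we write $g_p(m)$ for the exponent of $X_p$ in $m$, and $\deg m=\sum_p g_p(m)$. Set
$$y_p=\prod_{i=1}^3\frac{X_{p-v_i}}{X_{p+v_i}},\qquad n_p=X_p^{-1}\prod_{i=1}^3X_{p+v_i}.$$
Then \eqref{exchange} reads $X'_p=n_p(1+y_p)$. The $y_p$ are multiplicatively independent, because their exponent vectors are the translates of a nonzero element of the domain $\Z[\Lambda]$. Note that $g_p(y_p)=0$.

The \emph{dominance order} \cite{Qin} on $\M$ is defined by $m'\preccurlyeq m$ if $m'=my^d$, where $y^d=\prod_p y_p^{d_p}$ and all $d_p\geq 0$. A sum of monomials is \emph{pointed at $m$} if $m$ has coefficient $1$ in it and all its monomials are $\preccurlyeq m$. The following fact is immediate.

\begin{lem}\label{pointed}
Let $H=\sum_m c_mH_m$ be a finite sum, where $H_m$ is pointed at $m$ and the $m$ are distinct. Then every maximal monomial of $H$ is one of the $m$ with $c_m\neq0$.
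\end{lem}

We consider the seeds obtained from $((X_p),\Gamma)$ by finitely many mutations. The cluster algebra $\A$ is the ring generated by their cluster variables. The upper cluster algebra $\U\supseteq\A$ is the intersection of their Laurent polynomial rings over $\Z$.

\begin{deftn}
Let $H$ be a formal sum of monomials with integer coefficients. A \emph{$p$-string} of $H$ is the sum of the terms of $H$ lying in one coset $my_p^{\Z}$. All these terms have the same exponent $g$ of $X_p$. We say that $H$ is \emph{regular at $p$} if every $p$-string is a finite sum and, when $g<0$, is divisible by $(1+y_p)^{-g}$.
\end{deftn}

\begin{lem}\label{starfish}
A Laurent polynomial in the $X_p$ belongs to $\U$ if and only if it is regular at every $p\in\Lambda$.
\end{lem}

\begin{proof}
Substituting $X_p=(1+y_p)\prod_iX_{p+v_i}/X'_p$ shows that regularity at $p$ means being Laurent in the cluster obtained by mutation at $p$. A given sequence of mutations takes place in a finite set $I$ of vertices. Freeze all other vertices and invert their variables; only finitely many of them are involved. The exchange matrix has full rank, since the $y_p$ are independent. By \cite[Corollary 1.7 and Proposition 1.8]{BFZ}, an element that is Laurent in the initial cluster and in its neighbours is then Laurent in every cluster reached by mutations in $I$.
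\end{proof}

\begin{lem}\label{string}
Let $H$ be regular at $p$. Suppose that $m$ occurs in $H$ and that no $my_p^j$ with $j<0$ does. If $d$ is the largest integer such that $my_p^d$ occurs in $H$, then $d\geq\max(0,-g_p(m))$.
\end{lem}

\begin{proof}
The string through $m$ is the product of $m$ and a polynomial in $y_p$ of degree $d$ with nonzero constant term. If $g_p(m)<0$, this polynomial is divisible by $(1+y_p)^{-g_p(m)}$.
\end{proof}

The next theorem concerns finite quivers. It applies to $\A$ because each cluster variable involves finitely many vertices.

\begin{thm}[\cite{FZ4,DWZ,CKLP}]\label{gvect}
\begin{enumerate}[(i)]
\item Every cluster variable of $\A$ is pointed at some $m\in\M$, and distinct cluster variables are pointed at distinct monomials.
\item If a cluster variable is pointed at $m$ and contains the monomial $my^d$ with $d\neq0$, then $\sum_pg_p(m)d_p<0$.
\end{enumerate}
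\end{thm}

Part (i) follows from \cite[Corollary 6.3]{FZ4} and \cite[Theorem 1.7]{DWZ}. Part (ii) is the inequality behind the proper Laurent monomial property in \cite{CKLP}. Indeed, by \cite{DWZ}, $d$ is the dimension vector of a submodule $N\neq 0$ of a module $M$ with vanishing $E$-invariant, and
$$\dim\Hom(N,M)+\sum_pg_p(m)d_p=\dim\Hom(\tau^{-1}M,N)=0.$$

\subsection{Monoidal categorification}

We use the weakest form of the notion, as in \cite{KKKO,Sil}. The original definition of \cite{HL} implies it.

\begin{deftn}\label{defmoncat}
A monoidal abelian category is a \emph{monoidal categorification} of a cluster algebra if its Grothendieck ring is isomorphic to that cluster algebra, in such a way that all cluster monomials are classes of simple objects.
\end{deftn}

The square of a cluster variable, frozen or not, is a cluster monomial. Hence in a monoidal categorification every cluster variable is the class of a real simple object.

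\section{Quantum toroidal $\gl_1$}\label{sector}

In this section we recall the part of the representation theory of \cite{FJMM} that we need. Our conventions are those of \cite[Section 2]{Sil}.

\subsection{Definition and main properties}

Let $q_1,q_2,q_3\in\mathbb{C}^\times$ satisfy $q_1q_2q_3=1$, and assume that $q_1^aq_2^bq_3^c=1$ only if $a=b=c$. Set
$$P(z,w)=\prod_{i=1}^3(z-q_iw),\qquad \kappa_r=\prod_{i=1}^3(1-q_i^r).$$
The quantum toroidal algebra $\E$ has generators $e_n,f_n$ ($n\in\Z$) and $h_r$ ($r\neq0$), a grading element, and central elements $C,C^\perp$. The generators $e_n$, $h_r$, $f_n$ have degrees $1$, $0$, $-1$. Write
$$e(z)=\sum_ne_nz^{-n},\qquad f(z)=\sum_nf_nz^{-n},\qquad \psi^\pm(z)=(C^\perp)^{\mp1}\exp\Big(\sum_{r>0}\kappa_rh_{\pm r}z^{\mp r}\Big)=\sum_n\psi^\pm_nz^{-n}.$$
We only consider modules on which $C=1$. On such modules the $h_r$ commute with each other, and
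\begin{gather}
[h_r,e_n]=-\tfrac1re_{n+r},\qquad [h_r,f_n]=\tfrac1rf_{n+r},\label{relh}\\
P(z,w)e(z)e(w)=-P(w,z)e(w)e(z),\qquad P(w,z)f(z)f(w)=-P(z,w)f(w)f(z),\label{relquad}\\
\kappa_1[e_a,f_b]=\psi^+_{a+b}-\psi^-_{a+b}.\label{relef}
\end{gather}
There are also cubic relations, which we do not use. From \eqref{relh} we get
\begin{equation}\label{relpsi}
\psi^\pm(z)f(w)=\omega(z,w)f(w)\psi^\pm(z),\qquad \psi^\pm(z)e(w)=\omega(z,w)^{-1}e(w)\psi^\pm(z),
\end{equation}
where
$$\omega(z,w)=\prod_{i=1}^3\frac{z-q_iw}{z-q_i^{-1}w}$$
is expanded in powers of $z^{\mp1}$.

The Borel subalgebra $\B$ contains the coefficients of $\psi^+(z)$ and has a monoidal category $\mathcal O$ of graded modules. Up to degree shift, the simple objects of $\mathcal O$ are the highest $\ell$-weight modules $L(\Psi)$, where $\Psi$ is a rational function that is regular and nonzero at $\infty$. Multiplying $\Psi$ by a constant amounts to tensoring with a one-dimensional module.

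The $q$-character $\chi_q$ records the dimensions of the generalized eigenspaces of $\psi^+(z)$, with a variable $\s$ for the degree. It is multiplicative. The $q$-character of any object of $\mathcal O$ is a sum of $q$-characters of simple objects, with nonnegative multiplicities.

\subsection{Finite type modules and their $q$-characters}

For $p\in\Lambda$ put $u_p=q_1^{p_2}q_2^{-p_1}$, so that $u_{p+v_i}=q_i^{-1}u_p$. We identify $m\in\M$ with the rational function
$$\Psi_m(z)=\prod_p(1-u_p/z)^{g_p(m)}$$
and write $L(m)=L(\Psi_m)$. Under this identification $y_p=\omega(z,u_p)$. This is the monomial $A_{u_p}^{-1}$ of \cite{FJMM,Sil}, so the order on $\ell$-weights used there is the dominance order.

A module is of \emph{finite type} if it has finitely many $\ell$-weights. Let $\C$ be the category of finite length modules in $\mathcal O$ whose composition factors are, up to shift, finite type modules $L(m)$ with $m\in\M$. Let $K$ be its Grothendieck ring, in which we identify a module with its shifts. See Remark~\ref{variants} for the graded version.

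We view a plane partition as a finite order ideal $\pi\subset\N^3$. Once $p\in\Lambda$ is fixed, the box $x\in\pi$ is said to lie \emph{over} the point $p+x_1v_1+x_2v_2+x_3v_3$. We put
$$y(p,\pi)=\prod_{x\in\pi}y_{p+x_1v_1+x_2v_2+x_3v_3}.$$

\begin{thm}[\cite{FJMM}, see also \cite{Sil}]\label{facts}
Let $m\in\M$ and $\chi_0=\prod_{j\geq1}(1-\s^{-j})^{-j}$.
\begin{enumerate}[(i)]
\item One has $\chi_q(L(m))=\chi_0^{\max(\deg m,0)}\,m\,\Phi_m(\s^{-1}y)$. Here $\Phi_m$ is a power series in the $y_p$ with nonnegative integer coefficients, constant term $1$, and finitely many terms in each degree. We set $F_m=m\,\Phi_m(y)$.
\item The module $L(m)$ is of finite type if and only if $F_m$ is a finite sum. The category $\C$ is monoidal, and $[L(m)]\mapsto F_m$ is an injective ring homomorphism from $K$ to $\Z[X_p^{\pm1}\mid p\in\Lambda]$.
\item If $m$ has no negative exponent, then $F_m=m$.
\item One has
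$$\Phi_{X_p^{-1}}=\sum_\pi y(p,\pi),\qquad \Phi_{X_{p+v_i}/X_p}=\sum_{\pi\subset\{x_i=0\}}y(p,\pi),\qquad F_{n_p}=X'_p.$$
\item If $\deg m=0$, then for a suitable constant $c$ the module $L(c\Psi_m)$ is the restriction of a simple $\E$-module $V=\bigoplus_{j\geq0}V_{-j}$ with finite-dimensional components. One has $V_0=\mathbb{C}\xi$, and $\psi^+(z)$, $\psi^-(z)$ act on $\xi$ by the expansions of $c\Psi_m$ at $\infty$ and at $0$.
\end{enumerate}
\end{thm}

Part (i) is \cite[Lemma 2.11]{Sil}, which follows from \cite[Corollary 3.7 and Lemma 4.16]{FJMM}. Part (ii) is \cite[Propositions 3.3, 3.6 and Corollary 3.7]{Sil}. For (iii) see \cite[Corollary 4.8]{FJMM} and \cite[Section 2.4]{Sil}. The three modules in (iv) are the negative fundamental module \cite[Section 4]{FJMM}, which comes from the MacMahon modules of \cite{FJMM12}, the Fock module \cite{FFJMM}, and the module of \cite[Theorem 4.13]{FJMM}. For (v) see \cite{Miki} and \cite[Section 3.1 and Lemma 3.3]{FJMM}.

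From now on we identify $K$ with its image under (ii).

\section{Dominance order and regularity of $q$-characters}\label{secreg}

In this section we prove that every series $F_m$ is regular at every vertex. An inequality between series is understood coefficient by coefficient.

\subsection{Positivity and locality}

Since $F_m$ is pointed at $m$, induction on the degree in $y$ gives unique integers $\gamma_d$ such that
\begin{equation}\label{product}
F_mF_{m'}=\sum_{d\geq0}\gamma_d\,F_{mm'y^d},\qquad\gamma_0=1.
\end{equation}

\begin{lem}\label{positive}
All the $\gamma_d$ are nonnegative. In particular $F_{mm'}\leq F_mF_{m'}$.
\end{lem}

\begin{proof}
Let $a=\max(\deg m,0)+\max(\deg m',0)-\max(\deg mm',0)$ and $|d|=\sum_pd_p$. By Theorem~\ref{facts}(i),
$$\chi_q(L(m)\otimes L(m'))=\sum_d\gamma_d\,\s^{-|d|}\chi_0^{\,a}\,\chi_q(L(mm'y^d)).$$
The series $\chi_0$ has constant term $1$. Hence $\gamma_d$ is the multiplicity of a shift of $L(mm'y^d)$ in the tensor product.
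\end{proof}

For $S\subset\Lambda$, let $\Phi_m^S$ be the series obtained from $\Phi_m$ by setting $y_p=0$ for all $p\notin S$.

\begin{lem}\label{local}
The series $\Phi_m^S$ depends only on the exponents $g_p(m)$ with $p\in S$.
\end{lem}

\begin{proof}
Let $p\notin S$. A nonempty plane partition contains the box $0$, so $\Phi^S_{X_p}=\Phi^S_{X_p^{-1}}=1$ by Theorem~\ref{facts}(iii) and (iv). Lemma~\ref{positive} then gives $\Phi^S_{mX_p}\leq\Phi^S_m\leq\Phi^S_{mX_p}$.
\end{proof}

\begin{lem}\label{rankone}
One has $\Phi_m^{\{p\}}=(1+y_p)^k$, where $k=\max(0,-g_p(m))$.
\end{lem}

\begin{proof}
If $g_p(m)\geq0$, apply Lemma~\ref{local} and Theorem~\ref{facts}(iii). Suppose now that $g_p(m)=-k<0$. By Lemma~\ref{local}, the series $\phi=\Phi_m^{\{p\}}$ depends only on $k$.

Expand $F_{n_p}^k=n_p^k(1+y_p)^k$ as in \eqref{product}. By positivity, only series $F_{n_p^ky_p^j}$ occur, and they involve no other variable $y_u$. Each monomial $n_p^ky_p^j$ has exponent $-k$ at $p$. Hence $(1+y_p)^k=\gamma(y_p)\phi(y_p)$, where $\gamma$ and $\phi$ are integer polynomials with constant term $1$. It follows that $\phi=(1+y_p)^l$ for some $l\leq k$.

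To see that $l\geq k$, take $m=(X_{p+v_1}/X_p)^k$ and the module $V$ of Theorem~\ref{facts}(v). The only pole of $\Psi_m$ is $u_p$, and its order is $k$. By \eqref{relef},
$$\kappa_1e_af_b\,\xi=\Res_{z=u_p}\big(z^{a+b-1}c\Psi_m(z)\,dz\big)\,\xi.$$
The matrix of these residues has rank $k$, so $\dim V_{-1}\geq k$. On the other hand $\Phi_m\leq(\Phi_{X_{p+v_1}/X_p})^k$, so the only term of degree one in $\Phi_m$ is $l\,y_p$. Thus $l=\dim V_{-1}\geq k$.
\end{proof}

\subsection{Regularity}

\begin{prop}\label{regular}
For all $m\in\M$ and $p\in\Lambda$, the series $F_m$ is regular at $p$.
\end{prop}

\begin{proof}
Fix $p$. In a series pointed at $m$, call $\sum_{u\neq p}d_u$ the \emph{height} of the monomial $my^d$. The height is constant on $p$-strings.

We first check that $F_m$ has finitely many terms of height at most $h$, for every $h$. If a plane partition contains the boxes $x$ and $x+(1,1,1)$ over $p$, then it contains the box $x+(1,0,0)$ over $p+v_1$. So the number of boxes over $p$ exceeds the number of boxes over $p+v_1$ by at most one. By Lemma~\ref{positive}, $\Phi_m$ is bounded by a finite product of series $\Phi_{X_u^{-1}}$. Hence $d_p-d_{p+v_1}$ is bounded above on the terms of $\Phi_m$. The terms of height at most $h$ therefore have bounded degree, and they are finite in number. In particular all $p$-strings are finite.

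We now prove, by induction on $h$ and for all $m$ at once, that the $p$-strings of height at most $h$ satisfy the divisibility condition. Let $k=\max(0,-g_p(m))$. Choose monomials $Y,Y'$ without negative exponents, with $g_p(Y)=0$, such that $mY=Y'n_p^k$. Consider
$$G_1=YF_m=F_YF_m,\qquad G_2=Y'(X'_p)^k=F_{Y'}F_{n_p}^k.$$
Both series are pointed at $mY$, and $G_2$ is regular at $p$. By Lemma~\ref{positive}, each $G_i$ is a combination of the $F_{mYy^d}$ with nonnegative coefficients. The coefficient of $F_{mYy^d}$ is at most that of the monomial $mYy^d$ in $G_i$. So only finitely many $d$ of height at most $h$ occur.

By Lemma~\ref{rankone}, the parts of height zero of $G_1$ and $G_2$ both equal $mY(1+y_p)^k$. Hence in the expansion
$$G_1-G_2=\sum_d\delta_d\,F_{mYy^d}$$
every $d$ with $\delta_d\neq0$ has positive height. Otherwise a minimal such $d$ of height zero would contribute a term of height zero to $G_1-G_2$.

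Consequently, a $p$-string of $G_1-G_2$ of height at most $h$ is a finite combination of $p$-strings of series $F_{m'}$, each of height at most $h-1$ in its own series. For $h=0$ there are none, and for $h>0$ the induction hypothesis applies. So the strings of $G_1$ of height at most $h$ satisfy the divisibility condition. Since $Y$ does not involve $X_p$, the same holds for $F_m$.
\end{proof}

\section{The Grothendieck ring of finite type modules}\label{secupper}

In this section we show that the highest weights of finite type modules are exactly the maximal monomials of elements of $\U$, and we deduce that $K=\U$.

\subsection{Admissible monomials}

For $m\in\M$, $p\in\Lambda$ and $i\in\{1,2,3\}$, set
$$\sigma_i(p;m)=\sum_{n\geq0}g_{p+nv_i}(m).$$

\begin{deftn}
The monomial $m$ is \emph{admissible} if $\sigma_i(p;m)\geq0$ for all $i$ and $p$. The \emph{weight} of $m$ is the family $w(m)=(w_{i,c})_{1\leq i\leq 3,\,c\in\Z}$ defined by $w_{i,c}=\sum_{p:\,p_i=c}g_p(m)$.
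\end{deftn}

The weight is additive, and $w(y_p)=0$. Thus $F_m$ and the cluster variables are homogeneous, and the rings $K$, $\A$, $\U$ are graded by the weight. For every monomial,
\begin{equation}\label{weightid}
\sum_cw_{i,c}=\deg m\quad(i=1,2,3),\qquad\qquad\sum_{i,c}c\,w_{i,c}=0.
\end{equation}
If $m$ is admissible then $w_{i,c}\geq0$, since $w_{i,c}=\sigma_i(p;m)$ for a suitable point $p$ with $p_i=c$.

\begin{rk}
Give the edge from $p-v_i$ to $p$ the multiplicity $\sigma_i(p;m)$. The identity $\sigma_i(p;m)-\sigma_i(p+v_i;m)=g_p(m)$ holds for all three values of $i$. For admissible $m$, it is the zero-tension condition for the diagram of an integral honeycomb \cite{KT}, and the weight records the semi-infinite edges. A necessary combinatorial condition for finite type, in terms of ``balanced monomials'', was obtained earlier by Silberberg \cite{Sil}. We do not use it.
\end{rk}

\begin{lem}\label{finiteweight}
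There are finitely many admissible monomials of a given weight. The only admissible monomial of degree $0$ is $1$.
\end{lem}

\begin{proof}
Let $m\neq1$ be admissible, and let $c$ be the maximum of $p_i$ on its support. Suppose that $g_p(m)<0$ at a point with $p_i=c$. Since $\sigma_{i+1}(p;m)\geq0$, the support contains a point $p+nv_{i+1}$ with $n>0$. Its $i$th coordinate exceeds $c$, which is impossible. Hence $w_{i,c}>0$. This shows that $\deg m>0$. It also shows that the weight bounds the three coordinates from above on the support, so it confines the support to a finite set.

Choose $N$, depending only on the weight, such that $p_3\geq-N$ on this set. Then
$$\sum_{p:\,p_3\geq-N}\sigma_1(p;m)=\sum_p(p_3+N+1)\,g_p(m)=\sum_c(c+N+1)\,w_{3,c}.$$
The terms on the left are nonnegative, so they are bounded in terms of the weight. Hence so are the exponents $g_p(m)=\sigma_1(p;m)-\sigma_1(p+v_1;m)$.
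\end{proof}

Consider a half-line $S=\{p(n)=p+nv_i\mid n\geq0\}$ and write $\sigma_n=\sigma_i(p(n);m)$. We will use the factorization
\begin{equation}\label{telescope}
\prod_{n\geq0}X_{p(n)}^{\,g_{p(n)}(m)}=X_{p(0)}^{\sigma_0}\prod_{n\geq0}\big(X_{p(n+1)}/X_{p(n)}\big)^{\sigma_{n+1}}.
\end{equation}

\begin{prop}\label{sufficient}
If $m$ is admissible, then $F_m$ is a finite sum.
\end{prop}

\begin{proof}
Fix $i$, and cover the support of $m$ by finitely many disjoint half-lines of direction $v_i$. By \eqref{telescope}, $m$ is the product of a monomial without negative exponents and of finitely many monomials $X_{u+v_i}/X_u$.

Now apply Lemma~\ref{positive} and Theorem~\ref{facts}(iv). Distinct boxes of the plane $x_i=0$ lie over distinct points. So the exponents $d_u$ of the monomials $y^d$ of $\Phi_m$ are bounded. Moreover, every such $d$ is supported in a fixed finite union of translates of the sector
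$$\N v_{i+1}+\N v_{i+2}=\{u\in\Lambda\mid u_{i+1}\geq0,\ u_{i+2}\leq0\}.$$
This holds for $i=1,2,3$. Thus each coordinate is bounded above and below on the support of $d$, uniformly in $d$. Only finitely many $d$ remain.
\end{proof}

\begin{prop}\label{necessary}
Every maximal monomial of an element of $\U$ is admissible.
\end{prop}

\begin{proof}
Let $m_0$ be a maximal monomial of an element of $\U$, and let $S=\{p(n)\}$ be a half-line of direction $v_i$. We abbreviate $y_{p(n)}$, $g_{p(n)}$, $\sigma_i(p(n);\cdot)$ to $y_n$, $g_n$, $\sigma_n$. We must show that $\sigma_0(m_0)\geq0$.

Let $\mathcal N$ be the coset of $m_0$ under the group generated by the $y_n$, $n\geq0$. Let $\mathcal V$ be the group of finite combinations of monomials of $\mathcal N$ that are regular at all points of $S$. The terms of our element that lie in $\mathcal N$ form an element $H_0\in\mathcal V$, and $m_0$ is maximal in $H_0$. Call $m\in\mathcal N$ \emph{$S$-dominant} if $\sigma_n(m)\geq0$ for all $n\geq0$. We make three observations.

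(a) \emph{If $m$ is $S$-dominant, then $m\Phi_m^S\in\mathcal V$.} By Lemma~\ref{local}, we may compute $\Phi^S_m$ from the monomial \eqref{telescope}. A plane partition in the plane $x_i=0$ with more than one box, placed at $p(n)$, has a box that does not lie over $S$. Hence $\Phi_m^S\leq\prod_n(1+y_n)^{\sigma_{n+1}(m)}$, which is a polynomial. For $p\in S$, the element $m\Phi_m^S$ is a sum of $p$-strings of $F_m$. So it is regular at $p$ by Proposition~\ref{regular}.

(b) \emph{Each $m\in\mathcal N$ dominates only finitely many $S$-dominant monomials.} Indeed $\sigma_n(my^d)=\sigma_n(m)-d_n-d_{n-1}$, where $d_{-1}=0$. If $my^d$ is $S$-dominant and $d\geq0$, then $d_n\leq\sigma_n(m)$, and $\sigma_n(m)=0$ for large $n$.

(c) \emph{Every nonzero $H\in\mathcal V$ has a maximal monomial that is $S$-dominant.} Order $\mathcal N$ totally, by declaring $my^d$ to be lower than $m$ when the last nonzero entry of $d\in\Z^{(\N)}$ is positive. Let $m$ be the highest monomial of $H$ for this order. It is maximal for $\preccurlyeq$. Fix $a\geq0$ and put $m_{a-1}=m$, $d_{a-1}=0$. For $n\geq a$, let $d_n$ be the largest integer such that
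$$m_n=m_{n-1}y_n^{d_n}$$
occurs in $H$. A monomial $m_{n-1}y_n^j$ with $j<0$ would be higher than $m$, so it does not occur. Since $g_n(m_{n-1})=g_n(m)-d_{n-1}$, Lemma~\ref{string} gives $d_n\geq d_{n-1}-g_n(m)$. As $H$ is a finite sum, $d_n=0$ for large $n$. Adding the inequalities, we get $\sigma_a(m)\geq0$.

Starting from $H_0$, choose $m$ as in (c), subtract the multiple of $m\Phi^S_m$ that cancels $m$, and repeat. By (a) we stay in $\mathcal V$. The set of $S$-dominant monomials dominated by some monomial of the current element is finite by (b), and it shrinks strictly at each step. So $H_0$ is a finite combination of elements $m\Phi_m^S$ with $m$ being $S$-dominant. By Lemma~\ref{pointed}, $m_0$ is $S$-dominant.
\end{proof}

\subsection{Identification with the upper cluster algebra}

\begin{thm}\label{upperthm}
One has $K=\U$. The $F_m$ with $m$ admissible form a $\Z$-basis of this ring, and they are the classes of the simple objects of $\C$.
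\end{thm}

\begin{proof}
If $L(m)$ is of finite type, then $F_m\in\U$ by Proposition~\ref{regular} and Lemma~\ref{starfish}. So $K\subseteq\U$, and $m$ is admissible by Proposition~\ref{necessary}. Conversely, if $m$ is admissible, then $L(m)$ is of finite type by Proposition~\ref{sufficient}.

Let $0\neq H\in\U$. A maximal monomial $m$ of $H$ is admissible, so $F_m\in K$, and we can cancel $m$ by subtracting a multiple of $F_m$. The set of admissible monomials dominated by some monomial of $H$ is finite by Lemma~\ref{finiteweight}, and it shrinks strictly under this operation. By induction, $H\in K$.
\end{proof}

\section{Hexagons and imaginary modules}\label{sechex}

In this section we construct simple objects of $\C$ whose classes cannot be obtained from cluster variables or from real simple objects.

\subsection{Statements of the main theorems}

Let $\Kre$ be the subring of $K$ generated by the classes of the real simple objects of $\C$. Let $M\geq6$ be a multiple of $3$, and let $3\leq n\leq M-2$. Consider the nine points
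$$\begin{array}{lll}
a_1=(-2,\,n+1,\,1-n),\quad&a_2=(-n,\,0,\,n),\quad&a_3=(n,\,-n,\,0),\\[2pt]
b_1=(0,\,-n,\,n),&b_2=(n,\,-1,\,1-n),&b_3=(-n,\,n+1,\,-1),\\[2pt]
c_1=(0,\,-M,\,M),&c_2=(M+1,\,-1,\,-M),\quad&c_3=(1-M,\,M,\,-1),
\end{array}$$
and the monomial
$$m_{M,n}=\prod_{j=1}^3\frac{X_{a_j}X_{c_j}}{X_{b_j}}.$$
The example of the introduction is $m_{6,3}$.

\begin{thm}\label{hexthm}
The modules $L(m_{M,n})$ are of finite type and are not real. For fixed $M$, their $M-4$ classes have the same weight, and no nonzero linear combination of them belongs to $\A$ or to $\Kre$.
\end{thm}

\begin{thm}\label{mainthm}
One has $\A\neq K$, and $\C$ is not a monoidal categorification of any cluster algebra. In particular Conjecture~\ref{conj} is false.
\end{thm}

The next two subsections treat a slightly more general situation. We call a finite set $R\subset\Lambda$ a \emph{cycle} if the full subquiver of $\Gamma$ on $R$ is a cycle that is not oriented. For $p\in R$, let $\varepsilon_p+1$ be the number of arrows of this subquiver ending at $p$. Then $1-\varepsilon_p$ arrows start at $p$, and
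\begin{equation}\label{euler}
\sum_{p\in R}\varepsilon_p=0.
\end{equation}
We number the points of $R$ as $p(1),\ldots,p(r)$, in such a way that every arrow increases the index. We write $\varepsilon_j=\varepsilon_{p(j)}$. We say that $m\in\M$ \emph{contains the cycle $R$} if $g_p(m)=\varepsilon_p$ for all $p\in R$.

\subsection{Cycles and cluster variables}

\begin{prop}\label{notcluster}
If $m$ contains a cycle, then no cluster variable of $\A$ is pointed at $m$.
\end{prop}

\begin{proof}
Suppose that a cluster variable $x$ is pointed at $m$. Put $m_0=m$. For $1\leq j\leq r$, let $d_j$ be the largest integer such that $m_j=m_{j-1}y_{p(j)}^{d_j}$ occurs in $x$. Since $x$ is pointed at $m$, no monomial $m_{j-1}y_{p(j)}^l$ with $l<0$ occurs.

Write $a\to j$ if there is an arrow $p(a)\to p(j)$. The exponent of $X_{p(j)}$ in $m_{j-1}$ is $\varepsilon_j-\sum_{a\to j}d_a$. As $x\in\U$, Lemma~\ref{string} gives
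$$d_j-1\ \geq\ \sum_{a\to j}(d_a-1).$$
By induction $d_j\geq1$ for all $j$. Summing over $j$, we obtain
$$\sum_j(d_j-1)\ \geq\ \sum_a(1-\varepsilon_a)(d_a-1).$$
By \eqref{euler}, this means that $\sum_j\varepsilon_jd_j\geq0$. This contradicts Theorem~\ref{gvect}(ii), applied to the monomial $m_r$.
\end{proof}

\subsection{Cycles and imaginary modules}

Let $R$ be a cycle. Put $m_R=\prod_{p\in R}X_p^{\varepsilon_p}$ and $y_R=\prod_{p\in R}y_p$.

\begin{prop}\label{residue}
For $k\geq1$, the coefficient of $y_R$ in $\Phi_{m_R^k}$ is at most $1$. For $k=1$ it is equal to $1$.
\end{prop}

\begin{proof}
By \eqref{euler}, $m_R^k$ has degree $0$. Let $V$ be the $\E$-module of Theorem~\ref{facts}(v), and let $\Psi$ be its highest $\ell$-weight. The coefficient in question is the dimension of the space $W\subset V_{-r}$ of $\ell$-weight $\Psi y_R$. We write $w_j=u_{p(j)}$.

\smallskip
\textbf{Step 1: local currents.} For a Laurent polynomial $\varphi=\sum\varphi_nz^n$, set $f[\varphi]=\sum\varphi_nf_n$ and $e[\varphi]=\sum\varphi_ne_n$. By \eqref{relh}, $f_{n+1}=[h_1,f_n]$. So the restrictions of the $f_n$ to the finite-dimensional space $V_{-j}$ satisfy a nontrivial linear recurrence, and similarly for the $e_n$. Hence on $V_{-j}$ the operators $f[\varphi]$ and $e[\varphi]$ depend only on a finite jet of $\varphi$ at finitely many points of $\mathbb{C}^\times$. We may thus define them when $\varphi$ is a holomorphic germ at one point, taking the jets at the other points to be zero.

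In the same way, a germ $\varphi(z_1,\ldots,z_j)$ at a point of $(\mathbb{C}^\times)^j$ defines a vector $f[\varphi]\xi$. Our convention is that $z_1$ is the variable of the current applied first, $z_2$ that of the next one, and so on. These vectors span $V_{-j}$. By \eqref{relpsi}, on $V_{-j}$ the currents $\psi^\pm(z)$ are the two expansions of one rational operator $\psi(z)$, given by
\begin{equation}\label{psiaction}
\psi(z)\,f[\varphi]\xi=f\Big[\Psi(z)\prod_{a=1}^j\omega(z,z_a)\,\varphi\Big]\xi.
\end{equation}
If $\varphi$ is a germ at $(t_1,\ldots,t_j)$, the vector $f[\varphi]\xi$ therefore has $\ell$-weight $\Psi\prod_a\omega(z,t_a)$. Likewise, for a germ $\theta$ at $t$, the operator $e[\theta]$ divides $\ell$-weights by $\omega(z,t)$.

The functions $\omega(z,t)$, $t\in\mathbb{C}^\times$, are multiplicatively independent. So $W$ is spanned by the vectors $f[\varphi]\xi$, where $\varphi$ is a germ at a permutation of $(w_1,\ldots,w_r)$. As $V$ is simple, a nonzero vector of $W$ is sent to a nonzero multiple of $\xi$ by some product of $r$ operators $e[\theta]$. The base points of these germs $\theta$ must also form a permutation of $(w_1,\ldots,w_r)$.

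\smallskip
\textbf{Step 2: ordering.} One has $P(u_{p'},u_p)=0$ if and only if there is an arrow $p'\to p$. Hence $P(w_b,w_a)\neq0$ for $a<b$. We can thus divide by this factor in \eqref{relquad}, and exchange two consecutive currents that are in the wrong order. This gives the following two statements.
\begin{itemize}
\item The space $W$ is spanned by the $f[\varphi]\xi$, where $\varphi$ is a germ at $(w_1,\ldots,w_r)$.
\item A vector of $W$ is zero if it is killed by all products $e[\theta_1]\cdots e[\theta_r]$, where $\theta_j$ is a germ at $w_j$.
\end{itemize}

\smallskip
\textbf{Step 3: removing one point.} Let $\varphi$ be a germ at $(w_1,\ldots,w_j)$ and $\theta$ a germ at $w_j$. We claim that $\kappa_1e[\theta]f[\varphi]\xi=f[\varphi']\xi$, where
\begin{equation}\label{contour}
\varphi'(z_1,\ldots,z_{j-1})=\frac1{2\pi\sqrt{-1}}\oint\theta(z)\,\varphi(z_1,\ldots,z_{j-1},z)\,\Psi(z)\prod_{a<j}\omega(z,z_a)\,\frac{dz}z.
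\end{equation}
The contour is a small circle around $w_j$, and each $z_a$ is taken much closer to $w_a$.

It suffices to treat $\varphi=\varphi_0(z_1,\ldots,z_{j-1})\chi(z_j)$. The operator $e[\theta]$ kills $f[\varphi_0]\xi$, because the result would have an $\ell$-weight that does not occur in $V$. By \eqref{relef},
$$\kappa_1\big[e[\theta],f[\chi]\big]=\Res_{z=w_j}\theta(z)\chi(z)\psi(z)\,\frac{dz}{z}.$$
The claim now follows from \eqref{psiaction}.

\smallskip
\textbf{Step 4: orders of vanishing.} Put $t=z-w_j$. Near $w_j$, the function $\Psi(z)$ is the product of $t^{k\varepsilon_j}$ and a unit. For $a<j$ there is no arrow $p(j)\to p(a)$. So $\omega(z,z_a)$ is a unit, unless $p(j)=p(a)+v_i$ for some $i$. In that case it is a unit divided by $t-t_a$, where $t_a=q_i^{-1}(z_a-w_a)$. There are exactly $\varepsilon_j+1$ such indices $a$.

Thus the integrand of \eqref{contour} is the product of $\theta\varphi$, a unit, and $t^{k\varepsilon_j}/\prod_a(t-t_a)$. For $l\geq0$, the integral
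$$\frac1{2\pi\sqrt{-1}}\oint\frac{t^{\,l+k\varepsilon_j}\,dt}{\prod_a(t-t_a)}$$
is either zero or a homogeneous polynomial in the $t_a$ of degree $l+(k-1)\varepsilon_j$. If $k=1$ and $l=0$, it is equal to $1$.

Let $\mathfrak m_j$ be the maximal ideal of the ring of germs at $(w_1,\ldots,w_j)$. We agree that $\mathfrak m_j^N$ is the whole ring for $N\leq0$, and that $\mathfrak m_0=0$. We have shown that
$$\varphi\in\mathfrak m_j^N\quad\Longrightarrow\quad\varphi'\in\mathfrak m_{j-1}^{N+(k-1)\varepsilon_j}.$$
Apply this for $j=r,r-1,\ldots,1$. By \eqref{euler}, if $\varphi\in\mathfrak m_r$ then the constant obtained at the end lies in $\mathfrak m_0=0$. So $e[\theta_1]\cdots e[\theta_r]f[\varphi]\xi=0$ for all $\theta_1,\ldots,\theta_r$, and $f[\varphi]\xi=0$ by Step 2. Therefore $W$ is spanned by the vector attached to the constant germ $1$, and $\dim W\leq1$.

If $k=1$ and $\theta=1$, the same computation shows that $\varphi'$ is a unit whenever $\varphi$ is. Starting from $\varphi=1$, we end with a nonzero constant. Hence $W\neq0$.
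\end{proof}

\begin{prop}\label{imaginary}
If $m$ is admissible and contains a cycle, then $L(m)$ is not real.
\end{prop}

\begin{proof}
Let $R$ be the cycle. By Lemma~\ref{local}, $\Phi^R_m=\Phi^R_{m_R}$ and $\Phi^R_{m^2}=\Phi^R_{m_R^2}$. By Proposition~\ref{residue}, the coefficient of $y_R$ is at least $2$ in $\Phi_m^2$ and at most $1$ in $\Phi_{m^2}$. Hence $F_m^2\neq F_{m^2}$, and $L(m)\otimes L(m)$ is not simple.
\end{proof}

\subsection{Proofs of main theorems}

\begin{proof}[Proof of Theorem~\ref{hexthm}]
Write $m=m_{M,n}$. A direct computation gives
$$\begin{array}{lll}
c_1=b_1+(M-n)v_1,&a_3=b_2+(n-1)v_1,&a_2=b_3+(n+1)v_1,\\[2pt]
a_3=b_1+n\,v_2,&c_2=b_2+(M+1-n)v_2,\quad&a_1=b_3+(n-2)v_2,\\[2pt]
a_2=b_1+n\,v_3,\quad&a_1=b_2+(n+2)v_3,&c_3=b_3+(M-1-n)v_3.
\end{array}$$
All the coefficients are positive. In each direction $v_i$, the three points with exponent $-1$ are therefore followed by three distinct points with exponent $1$. So $m$ is admissible, and $L(m)$ is of finite type by Theorem~\ref{upperthm}.

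The points $b_1,a_3,b_2,a_1,b_3,a_2$ are, in this cyclic order, the vertices of the hexagon
$$-n\leq p_1\leq n,\qquad-n\leq p_2\leq n+1,\qquad1-n\leq p_3\leq n.$$
Let $R$ be the set of lattice points on its boundary. All the angles are $120^\circ$, and opposite sides are at least five rows apart. Hence two points of $R$ are joined by an arrow only if they are consecutive on the boundary. So $R$ is a cycle, with sources $b_1,b_2,b_3$ and sinks $a_1,a_2,a_3$. The points $c_j$ lie outside the hexagon, so $m$ contains $R$. By Propositions~\ref{imaginary} and \ref{notcluster}, $L(m)$ is not real and no cluster variable is pointed at $m$.

The weight $\lambda$ of $m$ does not depend on $n$. Its nonzero entries are equal to $1$, and they are
$$\lambda_{1,c}\ \text{ for }c\in\{M+1,\,-2,\,1-M\},\qquad\lambda_{2,c}\text{ and }\lambda_{3,c}\ \text{ for }c\in\{M,\,0,\,-M\}.$$
The first three values of $c$ are congruent to $1$ modulo $3$, and the others to $0$.

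We claim that $\lambda$ is not the weight of a product of two or more admissible monomials different from $1$. Let $m'$ be one of the factors. All the factors have nonnegative weights, so $0\leq w(m')\leq\lambda$. By \eqref{weightid},
$$0=\sum_{i,c}c\,w_{i,c}(m')\equiv\deg m'\pmod 3.$$
By Lemma~\ref{finiteweight} every factor has positive degree, and so has degree at least $3$. As $\deg m=3$, the claim follows.

The simple objects of $\C$ other than the unit have classes pointed at admissible monomials different from $1$. The same is true of the cluster variables: apply Proposition~\ref{necessary}, and note that the component of weight $0$ of $\U$ is $\Z$ by Theorem~\ref{upperthm} and Lemma~\ref{finiteweight}. The claim therefore has two consequences.
\begin{itemize}
\item The component of weight $\lambda$ of $\Kre$ is spanned by the classes of the real simple objects of weight $\lambda$.
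\item The component of weight $\lambda$ of $\A$ is spanned by the cluster variables of weight $\lambda$.
\end{itemize}

Let $H$ be a nonzero linear combination of the $F_{m_{M,n}}$, $3\leq n\leq M-2$. Classes of simple objects are linearly independent, so $H\notin\Kre$. By Lemma~\ref{pointed}, every maximal monomial of $H$ is some $m_{M,n}$. If $H$ were in $\A$, then by Theorem~\ref{gvect}(i) and Lemma~\ref{pointed} some cluster variable would be pointed at this monomial. We have seen that this is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By Theorem~\ref{hexthm}, $\A\neq K$ and $\Kre\neq K$. Suppose that $\C$ is a monoidal categorification of some cluster algebra. This algebra is generated by its cluster variables, frozen ones included, and possibly by the inverses of some frozen variables. All cluster variables lie in $\Kre$, by the observation following Definition~\ref{defmoncat}. The ring $K$ is a domain, nonnegatively graded by the degree, and its component of degree $0$ is $\Z$. So its only units are $\pm1$, and inverses contribute nothing. Hence $K=\Kre$, a contradiction.
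\end{proof}

\begin{rk}\label{variants}
One may keep track of degree shifts in the Grothendieck ring, as is also done in \cite{Sil}, or enlarge $\C$ by the one-dimensional modules. The conclusion is unchanged. Forgetting shifts and one-dimensional factors defines a surjective ring homomorphism onto $K$. It sends classes of real simple modules to classes of real simple modules, and units to $\pm1$. So these larger rings are not generated by real simple classes and units either.
\end{rk}

\section{Possible further developments}

\subsection{Generators of the Grothendieck ring}

By Theorem~\ref{hexthm}, a set of homogeneous generators of $K$ needs an unbounded number of elements outside $\A$ in a single weight, already in degree $3$. One can ask whether $K$ is generated by $\A$ and by simple modules of bounded degree. It would also be useful to describe the real simple objects of $\C$ in terms of their honeycombs. Proposition~\ref{imaginary} gives one obstruction.

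\subsection{Other readings of the conjecture}

Theorem~\ref{upperthm} shows that the identification of rings proposed in \cite{FJMM} becomes correct once $\A$ is replaced by $\U$. We have not discussed whether the cluster monomials of $\A$ are classes of simple modules, and none of our results depends on this. Nor have we excluded an abstract isomorphism between $K$ and the cluster algebra of some unrelated seed. By Theorem~\ref{mainthm}, such an isomorphism could not send all cluster monomials to classes of simple modules.

\end{document}
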